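# Constrained k-means and k-median by farthest-first traversal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Xu showed that in nearly linear time one can list a few $k$-tuples of centers, one of which is a $(1+\varepsilon)$-approximation for an arbitrary unknown partition of a Euclidean point set. This gives approximation schemes for many constrained clustering problems. We give a short, self-contained proof for both $k$-means and $k$-median. The algorithm gives the points random weights, runs farthest-first traversal, and averages. The proof needs no initial approximate solution and no induction over clusters. For both objectives the list has size $2^{\tilde O(k/\varepsilon)}$ and the running time is linear in the input size.

## 1. The theorem

Fix $z\in\{1,2\}$, where $z=2$ gives $k$-means and $z=1$ gives $k$-median. For a finite set $X\subset\mathbb R^d$, put

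$$\operatorname{cost}(X,c)=\sum_{p\in X}\|p-c\|^z,\qquad \operatorname{opt}(X)=\min_{c\in\mathbb R^d}\operatorname{cost}(X,c).$$

Repeated points are allowed and count as different elements. We use the real RAM model, in which drawing an exponential random variable takes unit time. The notation $\tilde O$ hides logarithmic factors in $k/\varepsilon$.

**Theorem.** There is a randomized algorithm that, given $n$ points $P\subset\mathbb R^d$, an integer $k\ge1$ and $\varepsilon\in(0,1]$, outputs a list of $(2k/\varepsilon)^{O(k/\varepsilon)}$ $k$-tuples of points in time

$$O(ndk/\varepsilon^5)+d\,(2k/\varepsilon)^{O(k/\varepsilon)}.$$

For every fixed partition $X_1,\dots,X_k$ of $P$, with probability at least $1/2$ the list contains a tuple $(c_1,\dots,c_k)$ with

$$\sum_{i=1}^k\operatorname{cost}(X_i,c_i)\le(1+\varepsilon)\sum_{i=1}^k\operatorname{opt}(X_i).$$

The partition is arbitrary and unknown to the algorithm, so it can be an optimal clustering under any constraint. This gives the main theorem of Ding and Xu [DX, Theorem 1] and its $k$-median counterpart [DX, Theorem 10], with a different algorithm and better bounds.

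### Previous results

| Source | Objective | List size | Time |
|---|---|---|---|
| Ding–Xu [DX] | both | $2^{\mathrm{poly}(k/\varepsilon)}(\log n)^k$ | $2^{\mathrm{poly}(k/\varepsilon)}nd(\log n)^{k+1}$ |
| Bhattacharya–Jaiswal–Kumar [BJK] | means | $2^{\tilde O(k/\varepsilon)}$ | $2^{\tilde O(k/\varepsilon)}nd$ |
| [BJK] | median | $2^{\tilde O(k/\varepsilon^{O(1)})}$ | $2^{\tilde O(k/\varepsilon^{O(1)})}nd$ |
| Goyal–Jaiswal–Kumar [GJK] | means | $2^{\tilde O(k/\varepsilon)}$ | $2^{\tilde O(k/\varepsilon)}nd$ |
| This paper | both | $2^{\tilde O(k/\varepsilon)}$ | $O(ndk/\varepsilon^5)+2^{\tilde O(k/\varepsilon)}d$ |

Ding and Xu build on Kumar, Sabharwal and Sen [KSS]. They first estimate the optimum using an unconstrained approximation algorithm. They then find the centers one at a time, by peeling balls of guessed radii and searching grids in simplices. The median needs a separate geometric argument.

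The proof in [BJK] uses $D^2$-sampling, that is, sampling in proportion to squared distance from the current centers. It is an induction over the clusters, with two cases according to the sampling mass of the next cluster. Feng, Hu, Huang and Wang [FHHW] improved its bounds for $k$-means.

The simplest earlier proof that I know is the one for $k$-means in [GJK]; see also [BGJK]. It removes the induction by assuming a constant-factor (or bicriteria) solution to the unconstrained problem. Points near that solution are replaced by its centers, and uniform samples of the far points are simulated from $D^2$-samples. The procedure is repeated $2^k$ times.

### What is new

The average of a few random points of a cluster is a good center for it. The difficulty is to sample from a cluster that is unknown, possibly tiny, and mixed with the others.

We give every point a random *clock*. In any fixed cluster, the point with the smallest clock is an exactly uniform sample. A single packing argument (Lemma 1) shows that a short greedy traversal passes close to *every* point with a small clock. It therefore passes close to a sample from every cluster at once.

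This replaces the initial approximation algorithm and its analysis, the near/far split, the simulation of uniform samples, and the $2^k$ repetitions. The median needs only a different choice of sample in the analysis (Lemma 2), with no grids and no imported 1-median theorem. Sections 2 and 3 contain the whole proof and rely on no result from the clustering literature.

## 2. The algorithm

Let $t=\lceil 60/\varepsilon\rceil$ and $N=6kt^4$. Write $\operatorname{dist}(p,S)=\min_{a\in S}\|p-a\|$.

> **Traversal.** For each $p\in P$, draw an independent exponential random variable $\xi_p$ of mean 1, the *clock* of $p$. Start with any $a_0\in P$. For $\ell=1,\dots,N-1$, let $a_\ell$ be a point $p\in P$ that maximizes
> $$\frac{\operatorname{dist}(p,\{a_0,\dots,a_{\ell-1}\})^z}{\xi_p}.$$
> Return $A=\{a_0,\dots,a_{N-1}\}$.
>
> **Algorithm.** Run $t$ independent traversals, obtaining $A_1,\dots,A_t$. Output the list $C^k$, where
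> $$C=\Big\{\frac{x_1+\dots+x_t}{t}\;:\;x_1\in A_1,\dots,x_t\in A_t\Big\}.$$

If we maintain each point's distance to the chosen set, a traversal takes time $O(Nnd)$. All $t$ traversals therefore take time $O(ndk/\varepsilon^5)$. The list has at most $N^{kt}=(2k/\varepsilon)^{O(k/\varepsilon)}$ tuples, and each can be written down in time $O(ktd)$. It remains to prove the approximation guarantee.

## 3. The proof

Fix the partition $X_1,\dots,X_k$ and let $\Delta=\sum_i\operatorname{opt}(X_i)$. Empty parts can take any center, so we ignore them.

### The traversal passes close to all points with small clocks

**Lemma 1.** Let $\tau>0$. With probability at least $1-\dfrac{9\Delta}{\tau(N-k)}$, the output $A$ of a traversal satisfies

$$\operatorname{dist}(p,A)^z\le\tau\,\xi_p\qquad\text{for all }p\in P.$$

*Proof.* Put $r_p=\frac13(\tau\xi_p)^{1/z}$. Each step of the traversal maximizes the ratio $\operatorname{dist}(p,S)/r_p$, where $S$ is the set chosen so far. Run one extra step to define $a_N$.

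Suppose that the conclusion fails, so that some $x\in P$ has $\operatorname{dist}(x,A)>3r_x$. Then the maximum ratio exceeds 3 at each of the steps $1,\dots,N$. We claim that the closed balls $B(a_\ell,r_{a_\ell})$, for $1\le \ell\le N$, are pairwise disjoint.

Let $p$ be chosen at one of these steps and $q$ at a later one. Let $S$ be the set chosen before $p$, and put $v=\operatorname{dist}(p,S)/r_p>3$. When $q$ was chosen, $p$ was already present, so

$$\|p-q\|>3r_q .$$

When $p$ was chosen, the ratio of $q$ was at most $v$, so

$$\|p-q\|\ge\operatorname{dist}(p,S)-\operatorname{dist}(q,S)\ge v\,(r_p-r_q).$$

The first inequality gives $\|p-q\|>r_p+r_q$ if $r_p\le2r_q$, and the second gives it if $r_p>2r_q$. This proves the claim.

Fix an optimal center for each part, and let $m(p)$ be the center of the part containing $p$. At most $k$ of the $N$ disjoint balls contain one of these centers. Hence at least $N-k$ points $p\in P$ satisfy $r_p<\|p-m(p)\|$, that is,

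$$\xi_p<3^z\,\|p-m(p)\|^z/\tau .$$

Since $\Pr[\xi_p<u]\le u$ for $u\ge 0$, the expected number of points of $P$ satisfying this inequality is at most $9\Delta/\tau$. Markov's inequality completes the proof. ∎

### The average of a few samples is a good center

**Lemma 2.** Every nonempty finite $X\subset\mathbb R^d$ carries a probability distribution $\pi$ with $0<\pi_p\le 2t/|X|$ for all $p\in X$, such that the average $b$ of $t$ independent samples from $\pi$ satisfies

$$\mathbb E\operatorname{cost}(X,b)\le(1+2/t)\operatorname{opt}(X).$$

*Proof.* If a distribution $\pi$ on $X$ has mean $m$ and variance $\sigma^2=\sum_p\pi_p\|p-m\|^2$, then

$$\mathbb E\sum_{p\in X}\pi_p\|p-b\|^2=\sigma^2+\mathbb E\|b-m\|^2=(1+1/t)\,\sigma^2. \tag{1}$$

For $z=2$, this shows that the uniform distribution works. It also works if $\operatorname{opt}(X)=0$, since then all points of $X$ coincide.

Now let $z=1$ and $\rho=\operatorname{opt}(X)/(t|X|)>0$. Let $m$ minimize the smooth coercive function $f(c)=\sum_{p\in X}\sqrt{\|p-c\|^2+\rho^2}$. Evaluating $f$ at an optimal center of $X$ shows that

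$$f(m)\le\operatorname{opt}(X)+|X|\rho=(1+1/t)\operatorname{opt}(X).$$

Define

$$s_p=\sqrt{\|p-m\|^2+\rho^2},\qquad W=\sum_{p\in X}\frac1{s_p},\qquad \pi_p=\frac1{Ws_p}.$$

We have $s_p\ge\rho$ and $\sum_p s_p=f(m)$. By Cauchy–Schwarz, $Wf(m)\ge|X|^2$. Hence

$$\pi_p\le \frac{f(m)}{|X|^2\rho}\le \frac{2t}{|X|}.$$

The equation $\nabla f(m)=\sum_p(m-p)/s_p=0$ says that $\pi$ has mean $m$. Its variance satisfies $W\sigma^2=\sum_p\|p-m\|^2/s_p\le f(m)$. Summing the AM–GM inequality $\|p-b\|\le \frac{s_p}2+\frac{\|p-b\|^2}{2s_p}$ over $X$ and applying (1), we get

$$\mathbb E\operatorname{cost}(X,b)\le\frac{f(m)}2+\frac W2\Big(1+\frac1t\Big)\sigma^2\le\Big(1+\frac1{2t}\Big)f(m)\le\Big(1+\frac2t\Big)\operatorname{opt}(X).\qquad∎$$

### Proof of the theorem

If $\Delta=0$, then $P$ occupies at most $k$ locations. Every traversal visits all of them, so they all lie in $C$ and we are done. Assume that $\Delta>0$.

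**Reading samples from the clocks.** Let $\pi$ be the distribution on $X_i$ given by Lemma 2, and let $\xi^j_p$ be the clocks of the $j$-th traversal. Let $y_{ij}$ be the point $p\in X_i$ that minimizes $\xi^j_p/\pi_p$, and let $\xi_{ij}$ be its clock in that traversal. (For $k$-means, $y_{ij}$ is simply the point of $X_i$ with the smallest clock.)

The variables $\xi^j_p/\pi_p$ are independent exponentials whose rates $\pi_p$ sum to 1. So their minimum is exponential with mean 1, and it is attained at $p$ with probability $\pi_p$. Therefore $y_{i1},\dots,y_{it}$ are independent samples from $\pi$. Since $\xi_{ij}$ is $\pi_{y_{ij}}$ times this minimum,

$$\mathbb E\,\xi_{ij}\le\max_p\pi_p\le 2t/|X_i|. \tag{2}$$

Put $b_i=\frac1t\sum_jy_{ij}$.

**Three events.** Set $\eta=12/t\le\varepsilon/5$ and $\tau=12\Delta/(kt^3)$. Each of the following events fails with probability at most $1/6$.

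**(a)** $\sum_i\operatorname{cost}(X_i,b_i)\le(1+\eta)\Delta$.

By Lemma 2, the nonnegative variable $\sum_i\operatorname{cost}(X_i,b_i)-\Delta$ has mean at most $2\Delta/t=\eta\Delta/6$. Apply Markov's inequality.

**(b)** $\frac1t\sum_{i,j}|X_i|\,\xi_{ij}\le12kt$.

By (2), the left side has mean at most $2kt$. Apply Markov's inequality.

**(c)** $\operatorname{dist}(p,A_j)^z\le\tau\xi^j_p$ for all $p\in P$ and all $j$.

By Lemma 1 and a union bound over $j$, this fails with probability at most $\frac{9t\Delta}{\tau(N-k)}=\frac{9kt^4}{12(N-k)}\le\frac{9}{60}$.

By a union bound, all three events hold with probability at least $1/2$. No independence between the samples and the traversals is needed. Assume that all three hold.

**Rounding the samples.** Let $x_{ij}$ be a point of $A_j$ nearest to $y_{ij}$, and put $c_i=\frac1t\sum_jx_{ij}$. Then $(c_1,\dots,c_k)$ is in the list. By the convexity of $\|\cdot\|^z$, then (c), then (b),

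$$\sum_i|X_i|\,\|b_i-c_i\|^z\le\frac1t\sum_{i,j}|X_i|\,\|y_{ij}-x_{ij}\|^z\le\frac\tau t\sum_{i,j}|X_i|\,\xi_{ij}\le12kt\,\tau=\eta^2\Delta .$$

For $p\in X_i$ we have $\|p-c_i\|\le\|p-b_i\|+\|b_i-c_i\|$. The triangle inequality in $\ell_z$ and (a) now give

$$\Big(\sum_i\operatorname{cost}(X_i,c_i)\Big)^{1/z}\le\big((1+\eta)\Delta\big)^{1/z}+\big(\eta^2\Delta\big)^{1/z}\le(1+2\eta)\,\Delta^{1/z}.$$

Finally, $(1+2\eta)^z\le1+5\eta\le1+\varepsilon$, because $\eta\le\varepsilon/5\le1/5$. ∎

## 4. Consequences

**Constrained clustering.** As in [DX], suppose that a *partition step* is available: given $k$ centers, it finds a cheapest partition that satisfies the constraint. Run it on every tuple in the list and keep the best result. Applying the theorem to an optimal feasible partition shows that this is a $(1+\varepsilon)$-approximation with probability at least $1/2$. Problem-specific partition steps, such as those in [DX, Section 4], can be used unchanged.

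**Higher success probability.** The union of $\lceil\log_2(1/\delta)\rceil$ independent lists succeeds with probability at least $1-\delta$.

**Weighted points.** Treat a point of positive integer weight $w$ as $w$ copies. The locations chosen by the traversal depend only on the smallest clock among these copies, which is exponential with rate $w$. So it suffices to draw one clock of rate $w$, and the theorem holds with bounds independent of the weights. Rational weights follow by scaling. Weighted points are needed for the probabilistic $k$-median application in [DX].

**Ordinary Euclidean $k$-median.** With nearest-center assignment as the partition step, we get a $(1+\varepsilon)$-approximation in time $2^{\tilde O(k/\varepsilon)}nd$. Karthik and Minzer [KM] report $2^{\tilde O(k/\varepsilon^2)}\mathrm{poly}(n,d)$ as the known bound. Under the Almost Exponential Time Hypothesis, they rule out time $2^{(k/\varepsilon)^{1-\beta}}\mathrm{poly}(n,d)$ for every constant $\beta\in(0,1)$. Our randomized algorithm essentially matches this exponent.

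I make no priority claim for the exponent itself. Jaiswal and Kumar [JK] state a corresponding bound for both objectives by reference to the $k$-means result of [BGJK], and it may also follow from coresets combined with known discretizations of centers. The contribution of this paper is the short, complete proof.

## 5. Sources of the ideas

Farthest-first traversal is due to Gonzalez [G] and, with weights, to Dyer and Frieze [DF]. The disjoint-balls claim in Lemma 1 is essentially the factor-3 bound of [DF] for weighted $k$-center, reproved here. Comparing a point's distance with a random threshold is the idea behind Meyerson's online facility location algorithm [M].

Makarychev, Reddy and Shan [MRS] used exponential clocks in the study of $k$-means++. Raff [R] proposed the traversal with fixed clocks, for $z=2$, as a way to implement $k$-means++ seeding. We neither use nor assert any equivalence with $k$-means++.

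Lemma 2 for $z=2$ is the sampling lemma of Inaba, Katoh and Imai [IKI]. For $z=1$, the inverse-distance weights and the quadratic upper bound come from Weiszfeld's iteration [W], in smoothed form. Replacing unreachable points by nearby known ones goes back, in this problem, to [DX] and [BJK].

The step that I believe is new is to use the same clocks both to drive the traversal and to define exact samples from all the hidden clusters.
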